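\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,algorithm,algpseudocode,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\coeff}{\mathrm{coeff}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\hl}{\mathsf{hl}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\sharpL}{\#\mathsf{L}}
\newcommand{\sharpTISP}{\#\mathsf{TISP}}
\newcommand{\GapL}{\mathsf{GapL}}
\newcommand{\FL}{\mathsf{FL}}

\title{Counting $\GL_2$-plethysm coefficients from their residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guti\'errez, Ikenmeyer and Panova proved that $\GL_2$-plethysm coefficients with an outer partition of bounded length lie in $\GapL$ and can be counted in polynomial time and $\log^2$ space. We give a short proof by elementary modular arithmetic. The proof needs no bound on the length and places the coefficients in $\sharpL$, which also answers three of their questions.
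\end{abstract}

\maketitle

\section{Introduction}

Plethysm coefficients are multiplicities of irreducible representations, so they are non-negative integers, but the usual formulas for them have signs. One way to measure how hard it is to remove the signs is to ask for a non-deterministic machine that has exactly the right number of accepting paths and uses few resources.

Guti\'errez, Ikenmeyer and Panova \cite{GIP26} study this problem for the $\GL_2$-plethysm coefficients $a_{\mu[k]}^{(|\mu|k-r,r)}$, with unary input of length $N$. Their main theorem \cite[Theorem~1.1]{GIP26} says that, when the length of $\mu$ is bounded by a constant, these coefficients are in $\sharpTISP(\poly(N),\log^2(N))\cap\GapL$. We give a simpler proof, which yields the following stronger statement. The classes and conventions are recalled in \S\ref{sec:prelim}.

\begin{thm}[$\GL_2$-plethysm coefficients]\label{thm:main}
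Let $\mu=(\mu_1,\dots,\mu_\ell)$ range over all partitions, of any length. The function
\[
(1^{\mu_1}\,0\,1^{\mu_2}\,0\,\dots\,0\,1^{\mu_\ell}\,0\,1^k\,0\,1^r)\mapsto a_{\mu[k]}^{(|\mu|k-r,r)}
\]
is in $\sharpL$. In particular, it is in $\sharpTISP(\poly(N),\log^2(N))\cap\GapL$.
\end{thm}

The proof has two steps.
\begin{itemize}
\item \textbf{Residues.} By the hook-content formula, the number we want is a coefficient of an explicit product. Modulo a small prime, it is therefore a short sum of values of that product, which can be computed in log-space.
\item \textbf{Counting.} The Chinese remainder theorem writes a number as a sum of terms whose mixed-radix digits have a closed form. A log-space machine adds these terms column by column, and meanwhile guesses the digits of a smaller number.
\end{itemize}
The outside results we use are the hook-content formula, the Chinese remainder theorem and Chebyshev's bound on primes. We obtain positive answers to three questions of \cite{GIP26}.
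\begin{itemize}
\item \textbf{Question 6.4.} The Hermite coefficients $a_{n[k]}^{(nk-r,r)}$ are in $\sharpL$.
\item \textbf{Question 6.22.} The coefficients of $s_\mu(1,q,\dots,q^k)$ are in $\sharpL$ for $\mu$ of unbounded length.
\item \textbf{Question 6.29.} The $\log^2$-space bound holds for $\mu$ of unbounded length.
\end{itemize}

\medskip

The proof in \cite{GIP26} starts from the marked trees of Pak, Panova and Swanson \cite{PPS}, which come from O'Hara's proof of the unimodality of $q$-binomials \cite{OHa90}. It compresses the trees to logarithmic depth, builds a verifier for them, and combines copies of this verifier through an identity of Goodman, O'Hara and Stanton \cite{GOS92}. Containment in $\GapL$ is proved separately, from the hook-content formula. Lauda and Panova \cite{LP26} have since extended the tree method to Kronecker coefficients with one two-row partition, with a space bound that grows with the lengths of the other two. We keep the hook-content formula as a starting point and need none of the other constructions.

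Our tools are borrowed from small-space arithmetic. Kane \cite{Kan10} extracted a coefficient of a product by summing over $\mathbb{F}_p^\times$ in his log-space algorithm for unary subset-sum, and Lemma~\ref{lem:coeff} is his device. Obtaining mixed-radix digits by adding up the terms of the Chinese remainder formula goes back to Huang \cite{Hua83}. Numbers given by residues can be compared in log-space \cite{DL91,DMS94}, and a deeper theorem converts them to binary in log-space \cite{CDL01,HAB02}. Theorem~\ref{thm:residues} is a weak form of that theorem, and we prove it from scratch. Our contribution is to observe that these tools apply to plethysm, and that for counting purposes a single addition with carries is enough.

\medskip

We fix notation in \S\ref{sec:prelim}, prove the two arithmetic statements in \S\ref{sec:nt}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:pleth}.

\section{Preliminaries}\label{sec:prelim}

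\subsection{Counting classes}
Throughout, $x\in\{0,1\}^*$ is the input and $N=|x|$. All machines halt on every computation path. A function is in $\sharpTISP(t(N),s(N))$ if it counts the accepting paths of a non-deterministic machine running in time $O(t(N))$ and space $O(s(N))$. It is in $\sharpL$ if it counts the accepting paths of a non-deterministic log-space machine, and $\GapL=\sharpL-\sharpL$. A log-space machine has polynomially many configurations and cannot repeat one, so it runs in polynomial time. Since also $0\in\sharpL$, we have
\begin{equation}\label{eq:classes}
\sharpL\subseteq\sharpTISP(\poly(N),\log^2(N))\cap\GapL.
\end{equation}

\subsection{Log-space arithmetic}\label{sec:arith}
Call an integer \emph{small} if its absolute value is bounded by a fixed polynomial in $N$. A small integer fits in a counter of $O(\log N)$ bits. Small integers can be added, multiplied, divided with remainder, and tested for primality by trial division, all in log-space.

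A sum or product of polynomially many log-space computable terms can be computed \emph{modulo a small integer} in log-space: keep one counter for the index and one for the running residue. This includes powers with small exponents. Such loops can be nested to any constant depth.

By Chebyshev's bound, the $t$th prime is $O(t\log t)$ \cite[Theorem~9]{HW}. Hence for small $t$ the $t$th prime is small, and it can be found in log-space whenever it is needed.

\subsection{Plethysm coefficients}
Let $\mu$ be a partition of $n$, let $k\ge0$, and let $0\le r\le nk/2$. The coefficient $a_{\mu[k]}^{(nk-r,r)}$ is the multiplicity of the irreducible $\GL_2$-representation of highest weight $(nk-r,r)$ in $S^\mu(\mathrm{Sym}^k\mathbb{C}^2)$, where $S^\mu$ is the Schur functor \cite[Chapter~7, Appendix~2]{EC2}. In Theorem~\ref{thm:main} trailing zero parts of $\mu$ are allowed, and the value is $0$ if the input is malformed or $2r>nk$.

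The space $S^\mu(\mathrm{Sym}^k\mathbb{C}^2)$ is zero if $\ell(\mu)>k+1$. It always embeds in $(\mathrm{Sym}^k\mathbb{C}^2)^{\otimes n}$, so
\begin{equation}\label{eq:bound}
0\le a_{\mu[k]}^{(nk-r,r)}\le(k+1)^n\le 2^{nk}.
\end{equation}
Its character at $\mathrm{diag}(1,q)$ is
\[
s_\mu(1,q,\dots,q^k)=\sum_{0\le j\le nk/2}a_{\mu[k]}^{(nk-j,j)}\,(q^j+q^{j+1}+\dots+q^{nk-j}).
\]
Multiplication by $1-q$ turns the bracket into $q^j-q^{nk-j+1}$, and $nk-j+1>nk/2\ge r$. This gives the well-known formula
\begin{equation}\label{eq:diff}
a_{\mu[k]}^{(nk-r,r)}=\coeff_{q^r}\,(1-q)\,s_\mu(1,q,\dots,q^k).
\end{equation}

A cell $u=(i,j)$ of the Young diagram $[\mu]$ has content $\ct(u)=j-i$ and hook-length $\hl(u)=\mu_i+\mu'_j-i-j+1$, where $\mu'$ is the transpose of $\mu$. Put $b(\mu)=\sum_i(i-1)\mu_i$. For $\ell(\mu)\le k+1$, the \emph{hook-content formula} \cite[Theorem~7.21.2]{EC2} states that
\begin{equation}\label{eq:hook}
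s_\mu(1,q,\dots,q^k)=q^{b(\mu)}\prod_{u\in[\mu]}\frac{1-q^{k+1+\ct(u)}}{1-q^{\hl(u)}},
\end{equation}
and the exponents $k+1+\ct(u)$ and $\hl(u)$ are all positive.

\section{Number theory}\label{sec:nt}

We first read off a coefficient modulo a prime, as in \cite{Kan10}.

\begin{lem}[Coefficient extraction]\label{lem:coeff}
Let $G\in\mathbb{Z}[q]$ have degree at most $D$, let $0\le r\le D$, and let $p>D+1$ be a prime. Then
\[
\coeff_{q^r}\,G\equiv-\sum_{z=1}^{p-1}z^{p-1-r}\,G(z)\pmod p.
\]
\end{lem}
\begin{proof}
By linearity we may take $G=q^e$ with $0\le e\le D$. In $\mathbb{F}_p$ the sum is then $\sum_{z\ne0}z^{e-r}$. If $e=r$, this is $p-1=-1$. Otherwise $0<|e-r|<p-1$, so some $g\in\mathbb{F}_p^\times$ has $g^{e-r}\neq1$. The substitution $z\mapsto gz$ leaves the sum unchanged and also multiplies it by $g^{e-r}$, so the sum is $0$.
\end{proof}

Next we pass from residues to accepting paths.

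\begin{thm}[Counting from residues]\label{thm:residues}
Let $f:\{0,1\}^*\to\N_0$, and let $m=m(N)\geq1$ be a fixed polynomial with coefficients in $\N_0$. Suppose that $f(x)<2^m$ for all $x$, and that $f(x)\bmod p$ can be computed deterministically in space $O(\log(N+p))$ from $x$ and any prime $p>m$. Then $f$ is in $\sharpL$.
\end{thm}
\begin{proof}
Let $A=f(x)$, and let $p_1<\dots<p_m$ be the first $m$ primes larger than $m$. They are among the first $2m$ primes, so they are small. Put $M_0=1$, $M_i=p_1\cdots p_i$ and $M=M_m$, so that $0\le A<2^m\le M$. Every integer $0\le X<M$ has a unique \emph{mixed-radix} expansion
\[
X=\sum_{i=1}^m\dig_i(X)\,M_{i-1},\qquad \dig_i(X)=\lfloor X/M_{i-1}\rfloor\bmod p_i.
\]
The machine will compute the digits of $A$ one at a time and count the integers below $A$.

\smallskip
\emph{The summands.} Let $c_j\in\{0,\dots,p_j-1\}$ be the solution of $c_j\prod_{l\ne j}p_l\equiv A\pmod{p_j}$. It can be found in log-space by trying every candidate. The integer $E_j=c_jM/p_j$ lies in $[0,M)$, is congruent to $A$ modulo $p_j$, and is divisible by the other $p_l$. By the Chinese remainder theorem,
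\begin{equation}\label{eq:crt}
A\equiv E_1+\dots+E_m\pmod M.
\end{equation}
Now $E_j/M_{i-1}=B/p_j$, where $B=c_j\,p_ip_{i+1}\cdots p_m$. Reducing $B$ modulo $p_ip_j$ changes $\lfloor B/p_j\rfloor$ by a multiple of $p_i$ and brings it into $[0,p_i)$. Therefore
\begin{equation}\label{eq:digit}
\dig_i(E_j)=\left\lfloor\frac{(c_j\,p_ip_{i+1}\cdots p_m)\bmod p_ip_j}{p_j}\right\rfloor.
\end{equation}
The numerator is a product modulo a small integer, so $\dig_i(E_j)$ is log-space computable by \S\ref{sec:arith}.

\smallskip
\emph{The addition.} Add $E_1,\dots,E_m$ column by column. That is, set $\kappa_0=0$ and define the carry $\kappa_i$ and the digit $d_i$ by
\begin{equation}\label{eq:carry}
\kappa_{i-1}+\sum_{j=1}^m\dig_i(E_j)=\kappa_i\,p_i+d_i,\qquad 0\le d_i<p_i.
\end{equation}
The carries are small: if $\kappa_{i-1}<m$, then the left side is less than $m+m(p_i-1)=mp_i$, so $\kappa_i<m$. Multiply \eqref{eq:carry} by $M_{i-1}$ and sum over $i$. The carries telescope, leaving
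\[
E_1+\dots+E_m=\kappa_mM+\sum_{i=1}^m d_iM_{i-1}.
\]
The last sum lies in $[0,M)$ and is congruent to $A$ modulo $M$ by \eqref{eq:crt}, so it equals $A$. Hence $d_i=\dig_i(A)$.

\smallskip
\emph{The count.} Run Algorithm~\ref{alg:count}. To guess $\mathtt{w}$, it guesses $\lceil\log_2p_i\rceil$ bits and rejects if their value is $p_i$ or more. It holds a constant number of small counters, so it runs in log-space.

The paths that complete the loop correspond bijectively to the integers $0\le W<M$, the $i$th guess being $\dig_i(W)$. Such a path accepts exactly when $W\neq A$ and $W$ has the smaller digit at the largest index where their digits differ. This says that $W<A$. So there are exactly $A$ accepting paths.
\end{proof}

\begin{algorithm}[ht]
\caption{Non-deterministic log-space machine with $f(x)$ accepting paths}\label{alg:count}
\begin{algorithmic}
\Require $x$
\State $\mathtt{carry}\gets0$, \ $\mathtt{less}\gets\mathsf{false}$
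\For{$i=1,\dots,m$}
\State $\mathtt{s}\gets\mathtt{carry}+\sum_{j=1}^m\dig_i(E_j)$, computing each term by \eqref{eq:digit}
\State $\mathtt{d}\gets\mathtt{s}\bmod p_i$, \ $\mathtt{carry}\gets\lfloor\mathtt{s}/p_i\rfloor$
\State Guess $\mathtt{w}\in\{0,\dots,p_i-1\}$
\State \textbf{if} $\mathtt{w}\ne\mathtt{d}$ \textbf{then} $\mathtt{less}\gets(\mathtt{w}<\mathtt{d})$
\EndFor
\State Accept if and only if $\mathtt{less}=\mathsf{true}$
\end{algorithmic}
\end{algorithm}

\begin{example}
To illustrate the addition, take the primes $3,5,7$ and $A=52$. Then $(E_1,E_2,E_3)=(70,42,45)$. Their digits, least significant first, are $(1,3,4)$, $(0,4,2)$ and $(0,0,3)$. The column sums are $1,7,9$. Carrying gives the digits $(1,2,3)$, and indeed $1+2\cdot3+3\cdot15=52$.
\end{example}

\section{Plethysm coefficients}\label{sec:pleth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the function $f$ and write $n=|\mu|$, so that $n,k,r\le N$. We check the hypotheses of Theorem~\ref{thm:residues} with $m=5N^3+1$. By \eqref{eq:bound} we have $0\le f(x)\le2^{N^2}<2^m$. It remains to compute $f(x)$ modulo a prime $p>m$.

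If the input is malformed, or $2r>nk$, or $\ell(\mu)>k+1$, then $f(x)=0$, and these conditions can be tested in log-space. Otherwise, expand each $1/(1-q^{\hl(u)})$ in \eqref{eq:hook} as a geometric series and keep its first $r+1$ terms. The discarded terms have degree greater than $r$, so \eqref{eq:diff} gives $f(x)=\coeff_{q^r}\,G$ for the polynomial
\[
G(q)=(1-q)\,q^{b(\mu)}\prod_{u\in[\mu]}\Big(\big(1-q^{k+1+\ct(u)}\big)\sum_{t=0}^{r}q^{t\cdot\hl(u)}\Big).
\]
Since $b(\mu)\le n^2$, $\ct(u)<n$ and $\hl(u)\le n$, its degree is at most $1+n^2+n(k+n+rn)\le5N^3$. Lemma~\ref{lem:coeff} with $D=5N^3$ now gives
\[
f(x)\equiv-\sum_{z=1}^{p-1}z^{p-1-r}\,G(z)\pmod p.
\]
The right side is evaluated modulo $p$ by four nested loops: over $z$, over the cells $u$, over $t$, and an innermost one for powers. The numbers $b(\mu)$, $\mu_i$ and $\mu'_j$, and hence the contents and hook-lengths, are obtained by scanning the input. By \S\ref{sec:arith}, all this takes space $O(\log(N+p))$.

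Theorem~\ref{thm:residues} gives $f\in\sharpL$, and \eqref{eq:classes} gives the second claim.
\end{proof}

Restricting to $\ell=C$ recovers \cite[Theorem~1.1]{GIP26}, and the unrestricted statement answers \cite[Question~6.29]{GIP26}. The other two questions are settled as follows.

\begin{cor}[Hermite coefficients]
The function $(1^n\,0\,1^k\,0\,1^r)\mapsto a_{n[k]}^{(nk-r,r)}$ is in $\sharpL$.
\end{cor}
\begin{proof}
Take $\mu=(n)$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[Principal specialisations]
The function sending $\mu$, $k$ and $r$, written in unary, to $\coeff_{q^r}\,s_\mu(1,q,\dots,q^k)$ is in $\sharpL$, with no bound on the length of $\mu$.
\end{cor}
\begin{proof}
These coefficients are dimensions of weight spaces of $S^\mu(\mathrm{Sym}^k\mathbb{C}^2)$, so they also satisfy the bounds in \eqref{eq:bound}. Repeat the proof of Theorem~\ref{thm:main}, dropping the test $2r>nk$ and the factor $1-q$ of $G$.
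\end{proof}

\begin{note}
Non-determinism is used only to list the integers below $f(x)$, as in the standard proof that non-negative functions computable in deterministic log-space are in $\sharpL$ \cite[\S2.4]{GIP26}. Non-negativity itself comes from representation theory, through \eqref{eq:bound}. Our argument therefore proves the complexity statement but gives no new combinatorial interpretation; for one, see the trees of \cite{PPS}.
\end{note}

\begin{note}
By \cite{CDL01,HAB02}, the binary expansion of an integer $0\le A<p_1\cdots p_m$ can be computed in log-space from its residues modulo the small primes $p_1,\dots,p_m$. Using this deeper result in place of Theorem~\ref{thm:residues} shows that the three functions above are even in $\FL$, the class of functions computable in deterministic log-space. None of our proofs depends on this.
\end{note}

\begin{thebibliography}{DMS94}

\bibitem[CDL01]{CDL01}
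A.~Chiu, G.~Davida and B.~Litow, \emph{Division in logspace-uniform $\mathsf{NC}^1$}, RAIRO Theor. Inform. Appl. \textbf{35} (2001), 259--275.

\bibitem[DL91]{DL91}
G.~Davida and B.~Litow, \emph{Fast parallel arithmetic via modular representation}, SIAM J. Comput. \textbf{20} (1991), 756--765.

\bibitem[DMS94]{DMS94}
P.~Dietz, I.~Macarie and J.~Seiferas, \emph{Bits and relative order from residues, space efficiently}, Inform. Process. Lett. \textbf{50} (1994), 123--127.

\bibitem[GIP26]{GIP26}
\'A.~Guti\'errez, C.~Ikenmeyer and G.~Panova, \emph{Counting in logarithmic space}, arXiv:2607.15881 (2026).

\bibitem[GOS92]{GOS92}
F.~Goodman, K.~O'Hara and D.~Stanton, \emph{A unimodality identity for a Schur function}, J. Combin. Theory Ser. A \textbf{60} (1992), 143--146.

\bibitem[HAB02]{HAB02}
W.~Hesse, E.~Allender and D.~A.~M.~Barrington, \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}, J. Comput. System Sci. \textbf{65} (2002), 695--716.

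\bibitem[Hua83]{Hua83}
C.~H.~Huang, \emph{A fully parallel mixed-radix conversion algorithm for residue number applications}, IEEE Trans. Comput. \textbf{C-32} (1983), 398--402.

\bibitem[HW08]{HW}
G.~H.~Hardy and E.~M.~Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[Kan10]{Kan10}
D.~M.~Kane, \emph{Unary subset-sum is in logspace}, arXiv:1012.1336 (2010).

\bibitem[LP26]{LP26}
A.~Lauda and G.~Panova, \emph{Two-row Kronecker coefficients via Gaussian forests}, arXiv:2612.11653 (2026).

\bibitem[O'H90]{OHa90}
K.~O'Hara, \emph{Unimodality of Gaussian coefficients: a constructive proof}, J. Combin. Theory Ser. A \textbf{53} (1990), 29--52.

\bibitem[PPS]{PPS}
I.~Pak, G.~Panova and J.~P.~Swanson, \emph{A combinatorial interpretation for certain plethysm and Kronecker coefficients}, preprint.

\bibitem[Sta99]{EC2}
R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 2}, Cambridge University Press, 1999.

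\end{thebibliography}

\end{document}
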